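\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sol}{\mathcal{S}_p}
\newcommand{\ncs}[2]{\mathfrak{S}_{#1}^{#2}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\Leaf}{\mathsf{L}^{\flat}}
\newcommand{\qp}{\mathsf{\Lambda}}
\newcommand{\dpr}{\mathsf{\Lambda}^{\ast}}
\newcommand{\spr}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\com}{\mathsf{c}}
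\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\ang}[1]{[\![#1]\!]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp estimates for noncommutative solenoids]{Sharp Estimates for the Gromov-Hausdorff Propinquity between Noncommutative Solenoids}
\author{Claude}
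\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L89, 46L30, 46L80, 58B34.}
\keywords{Noncommutative metric geometry, Gromov-Hausdorff propinquity, spectral propinquity, noncommutative solenoids, quantum tori, almost commuting unitaries}

\begin{abstract}
We compute, up to multiplicative constants, the Gromov-Hausdorff propinquity between any two members of the family formed by the noncommutative $p$-solenoids and their approximating quantum tori. The same formula gives the spectral propinquity between their even Dirac spectral triples. In particular, the distance between two quantum $2$-tori is comparable to the square root of the difference of their angles, taken up to sign. We also determine the best rate of approximation of these spaces by finite dimensional ones, in terms of Diophantine properties of the multiplier.
\end{abstract}

\maketitle

\section{Introduction}

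The Gromov-Hausdorff propinquity \cite{Lq,Ldual} is a distance between quantum compact metric spaces which, unlike Rieffel's earlier distance \cite{Rgh}, keeps track of the product of the underlying C*-algebras. Many families are known to converge for it. Much less is known about the size of the distance itself. A lower bound must rule out every way of relating two spaces, including those which ignore their generators and their symmetries.

Latr\'emoli\`ere and Packer proved in \cite{LP} that a noncommutative solenoid lies within $M/(n+1)$ of the $n$-th quantum torus of its defining inductive sequence, where $M$ is the diameter of the base torus. They deduced, without rates, that noncommutative solenoids depend continuously on their multiplier and are limits of fuzzy tori. These two deductions rest on the corresponding results for quantum tori \cite{Lfuzzy}. Spectral triples on noncommutative solenoids were later built in \cite{FLLP,FLP1,FLP2}, and Farsi, Latr\'emoli\`ere and Packer proved convergence of the inductive sequence, at a fixed multiplier, for the spectral propinquity \cite{FLP1,FLP2}. Related continuity and approximation theorems appear in \cite{Li,JRZ} and, recently, in \cite{Ltwist,CJ}. To our knowledge, the order of magnitude of the propinquity has not been determined before, even between two quantum tori.

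Our main result, Theorem (\ref{main-thm}), determines it for the whole family. Let $\ncs{\theta}{\infty}$ be the noncommutative solenoid with multiplier $\theta=(\theta_k)_{k\in\N}$ and let $\ncs{\theta}{n}$ be its $n$-th quantum torus. For all $\theta,\eta$ and all $n\leq m\leq\infty$, we prove that:
\begin{equation*}
\qp\left(\ncs{\theta}{m},\ncs{\eta}{n}\right)\asymp\inf_{N\in\N,\,N\leq n}\left(r_{N,m}+p^N\min_{\pm}\left|\theta_{2N}-\eta_{2N}^{\pm1}\right|^{1/2}\right),
\end{equation*}
with constants independent of $\theta,\eta,m,n$. Here $r_{m,m}=0$. For $N<m$, we have $r_{N,m}=M/(N+1)$ for the metrics of \cite{LP} and $r_{N,m}=p^{-N}$ for those of \cite{FLP2}. The formula holds for the quantum and the dual propinquity, and Theorem (\ref{spec-thm}) extends it to the spectral propinquity. The case $\theta=\eta$, $m=\infty$ gives the exact rate in the convergence theorems of \cite{LP} and, in rank two, of \cite{FLP2}. The case $m=n=\infty$ gives the exact modulus of continuity at every multiplier. Theorem (\ref{finite-thm}) gives the optimal rate of finite dimensional approximation. Our basic upper bound, Theorem (\ref{bridge-thm}), allows any countable Abelian group and any continuous length function. The two-sided estimates require the length function on $\T^2$ to come from a norm, as in Hypothesis (\ref{hyp}).

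Several of our tools have a history. Changing a multiplier by tensoring with Weyl unitaries, then compressing to the vacuum, is the method of Gerhold and Shalit \cite{GS}. The exponent $1/2$ goes back to the work of Haagerup and R{\o}rdam \cite{HR} on perturbations of the generators of rotation algebras. Pairs of equivariant positive maps whose composition is an average, and pivots given by coherent states, come from Rieffel's work on the sphere \cite{Rsphere,Rleibniz}. The transport of $K$-theory under Lipschitz control appears in \cite{Rbundles}. The invariant behind our lower bounds is a form of the Bott element of Exel and Loring \cite{EL,Exel}, which was extended to approximate rotation relations in \cite{HL,HW}. We add three ingredients: a variance estimate which turns such positive maps into bridges; the use of bilinearity to show that a tunnel of extent $\varepsilon$ determines the multiplier to precision $\varepsilon^2$; and a rigidity theorem which identifies the Bott element produced by an arbitrary tunnel.

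We now recall the objects involved, starting with the algebras.

\begin{notation}
We fix an integer $p\geq2$, and set $\Nbar=\N\cup\{\infty\}$, with $0\in\N$. We write $e(s)=\exp(2i\pi s)$, and $\ang{z}=\min\{|s|:e(s)=z\}$ for $z\in\T$. The self-adjoint part and the state space of a unital C*-algebra $\A$ are $\sa{\A}$ and $\St(\A)$.
\end{notation}

\begin{definition}[\cite{LPsol}]
The solenoid $\sol=\{\theta\in\T^\N:\theta_{k+1}^p=\theta_k\text{ for all }k\}$ is the dual of $\Z[1/p]$, with $\theta(q/p^k)=\theta_k^q$. Let $\Gamma_n=p^{-n}\Z^2$ for $n\in\N$, and $\Gamma_\infty=\Z[1/p]^2$. For $\theta\in\sol$ and $n\in\Nbar$, let $\ncs{\theta}{n}$ be the universal C*-algebra generated by unitaries $W_x$, $x\in\Gamma_n$, with:
\begin{equation*}
W_xW_y=\theta(x_1y_2)W_{x+y}.
\end{equation*}
The algebra $\ncs{\theta}{\infty}$ is a \emph{noncommutative solenoid}. It is the closure of the increasing union of the quantum tori $\ncs{\theta}{n}$, $n\in\N$, whose parameters are the $\theta_{2n}$.
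\end{definition}

Thus $W_xW_y=\theta(x\wedge y)W_yW_x$, where $x\wedge y=x_1y_2-x_2y_1$. We denote the canonical faithful trace by $\tau$ and the dual action of $\sol^2$ by $\alpha$. For $t\in\R^2$, we write $\alpha^t$ for the dual automorphism $W_x\mapsto e(x\cdot t)W_x$. Averaging $\alpha$ over the annihilator of $\Gamma_N$ gives a conditional expectation $\E_N$ onto $\ncs{\theta}{N}$. The Pimsner-Voiculescu sequence \cite{PV} for $C(\T)\rtimes\Z$ and the continuity of $K$-theory show that, for all $\theta$ and all $n\in\Nbar$:
\begin{equation}\label{K-eq}
\begin{gathered}
x\in\Gamma_n\mapsto[W_x]\in K_1(\ncs{\theta}{n})\text{ is an isomorphism,}\\
K_0(\ncs{\theta}{n})/\Z[1]\text{ is torsion free.}
\end{gathered}
\end{equation}

\begin{definition}[\cite{Ract,Lq,Lcompact}]
Let $\Omega\geq1$. An \emph{$\Omega$-Leibniz quantum compact metric space} is a unital C*-algebra $\A$ with a \emph{Lip-norm} $\Lip$, that is, a densely defined lower semi-continuous seminorm on $\sa{\A}$ with kernel $\R1$ such that:
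\begin{enumerate}
\item $\mathsf{mk}_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology of $\St(\A)$,
\item $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\Omega(\|a\|\Lip(b)+\Lip(a)\|b\|)$.
\end{enumerate}
When $\Omega$ is not mentioned, it is $1$.
\end{definition}

Our upper bounds come from bridges. We only need those whose pivot is a projection.

\begin{definition}[\cite{Lq}]
Let $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ be quantum compact metric spaces. Two unital *-monomorphisms $\pi_\A,\pi_\B$ into a C*-algebra $\D$ and a nonzero projection $\omega\in\D$, the \emph{pivot}, form a \emph{bridge}. Its \emph{reach} is the Hausdorff distance between the unit balls of $\Lip_\A$ and $\Lip_\B$, measured by:
\begin{equation*}
\bn(a,b)=\|\pi_\A(a)\omega-\omega\pi_\B(b)\|.
\end{equation*}
Its \emph{height} is the least $s$ such that the states of $\D$ equal to $1$ at $\omega$ restrict to $s$-dense subsets of $\St(\A)$ and of $\St(\B)$. Its \emph{length} is the larger of these two numbers.
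\end{definition}

Our lower bounds apply to the more flexible notion of a tunnel.

\begin{definition}[\cite{Ldual,Ltriangle,Lcompact}]
An \emph{$\Omega$-tunnel} from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ is an $\Omega$-Leibniz quantum compact metric space $(\D,\Lip_\D)$ with *-epimorphisms $\pi_\A,\pi_\B$ onto $\A,\B$, for which $\Lip_\A,\Lip_\B$ are the quotient seminorms of $\Lip_\D$. Its \emph{extent} is the least $\varepsilon$ such that $\St(\A)\circ\pi_\A$ and $\St(\B)\circ\pi_\B$ are both $\varepsilon$-dense in $\St(\D)$.
\end{definition}

\begin{theorem-definition}[\cite{Lq,Ldual,Ltriangle,Lcompact}]\label{prop-def}
The \emph{quantum propinquity} $\qp$ is the largest pseudo-metric which is bounded above by the lengths of all bridges, with general pivots as in \cite{Lq}. The \emph{dual propinquity} $\dpr_\Omega$ is the infimum of the extents of $\Omega$-tunnels, and $\dpr=\dpr_1$. These are metrics up to isometric isomorphism. A bridge of length less than $s$ gives a tunnel of extent at most $2s$, namely $\A\oplus\B$ with its coordinate maps and the Lip-norm:
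\begin{equation}\label{sum-eq}
\Lip(a,b)=\max\{\Lip_\A(a),\Lip_\B(b),\bn(a,b)/s\}.
\end{equation}
Consequently $\dpr_\Omega\leq\dpr\leq2\qp$.
\end{theorem-definition}

A spectral triple $(\A,\Hil,D)$ is \emph{metric} when $a\mapsto\|[D,a]\|$ is a Lip-norm. Its graph norm is $\DN(\xi)=\|\xi\|+\|D\xi\|$.

\begin{theorem-definition}[\cite{Lspec,Lspectrum}]\label{spec-def}
A \emph{metrical tunnel} between metric spectral triples $(\A_j,\Hil_j,D_j)$, $j=1,2$, consists of a tunnel $\D$ from $\A_1$ to $\A_2$, a tunnel $\mathfrak{E}$ from $\C$ to $\C$, a $\D$-$\mathfrak{E}$ C*-correspondence with morphisms $\Pi_j$ onto $\Hil_j$ over the quotient maps, and a densely defined norm $\TN$ on this correspondence, such that:
\begin{enumerate}
\item $\TN$ dominates the module norm, has compact unit ball, and has the two graph norms as quotients,
\item $\TN(d\nu)\leq(\|d\|+\Lip_\D(d))\TN(\nu)$,
\item $\Lip_{\mathfrak{E}}$ is at most $2\TN(\nu)\TN(\nu')$ on the real and imaginary parts of $\langle\nu,\nu'\rangle$.
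\end{enumerate}
Consider those $\varepsilon>0$ for which some metrical tunnel has both extents less than $\varepsilon$, and places the unit balls of the graph norms at Hausdorff distance less than $\varepsilon$ for:
\begin{equation*}
(\xi_1,\xi_2)\mapsto\sup\left\{\left|\langle\xi_1,e^{itD_1}\Pi_1\nu\rangle-\langle\xi_2,e^{itD_2}\Pi_2\nu\rangle\right|:0\leq t\leq1/\varepsilon,\ \TN(\nu)\leq1\right\}.
\end{equation*}
The \emph{spectral propinquity} $\spr$ is the minimum of $\sqrt2/2$ and of the infimum of these $\varepsilon$. It is a metric up to unitary equivalence.
\end{theorem-definition}

\section{Bridges from states of twisted group C*-algebras}

We first compare two multipliers $\sigma,\sigma'$ of an arbitrary countable Abelian group $Z$, with dual group $G$. Let $\A=C^\ast(Z,\sigma)$ and $\B=C^\ast(Z,\sigma')$. Let $\pi$ be a representation of $C^\ast(Z,\sigma\overline{\sigma'})$ on a Hilbert space $\mathscr{K}$, and let $\varphi$ be the state given by a unit vector $\xi_0\in\mathscr{K}$. The formula:
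\begin{equation*}
\rho(W_x)=W_x\otimes\pi(W_x)
\end{equation*}
defines a unital *-morphism from $\A$ to the spatial tensor product $\B\otimes B(\mathscr{K})$. It is injective, because $(\tau\otimes\mathrm{id})\circ\rho=\tau(\cdot)1$ is faithful. Slicing by $\xi_0$, and repeating the construction with the conjugate representation, we get unital completely positive equivariant maps $\Phi:\A\to\B$ and $\Phi':\B\to\A$ with:
\begin{equation}\label{Phi-eq}
\Phi(W_x)=\varphi(W_x)W_x,\qquad\Phi'(W_x)=\overline{\varphi(W_x)}W_x.
\end{equation}
The function $x\mapsto|\varphi(W_x)|^2$ is a diagonal coefficient of the unitary representation $\pi\otimes\overline\pi$ of $Z$. It is therefore the Fourier transform of a probability measure $\mu$ on $G$, and both $\Phi'\Phi$ and $\Phi\Phi'$ are given by $\int_G\alpha^g\,d\mu(g)$.

\begin{theorem}\label{bridge-thm}
Let $\ell$ be a continuous length function on $G$. Assume that $\A$ and $\B$ carry Lip-norms, both denoted by $\Lip$, which $\Phi$ and $\Phi'$ do not increase, and such that $\|\alpha^g(a)-a\|\leq\ell(g)\Lip(a)$ in both algebras. Let $P$ be the projection onto $\C\xi_0$. Then the bridge given by $\rho$, by $b\mapsto b\otimes1$ and by $\omega=1\otimes P$ has length at most:
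\begin{equation*}
3\left(\int_G\ell^2\,d\mu\right)^{1/2}.
\end{equation*}
The assumptions always hold for the Lip-norms $\sup_{g\neq1}\|\alpha^g(a)-a\|/\ell(g)$ of \cite{Ract}.
\end{theorem}

\begin{proof}
The last assertion holds because $\Phi$ and $\Phi'$ are equivariant contractions.

Let $s=(\int\ell^2d\mu)^{1/2}$ and let $a\in\sa{\A}$ with $\Lip(a)\leq1$. Set $\bar a=\Phi'\Phi(a)$, so that $\|\bar a-a\|\leq s$, and set $v=\Phi(a^2)-\Phi(a)^2$. Kadison's inequality for $\Phi'$ gives:
\begin{equation*}
\Phi'(v)\leq\int\alpha^g(a)^2\,d\mu(g)-\bar a^2=\int(\alpha^g(a)-a)^2\,d\mu(g)-(\bar a-a)^2\leq s^2.
\end{equation*}
Applying $\Phi$, we get $\int\alpha^g(v)\,d\mu(g)\leq s^2$.

To remove the average, let $R_g=(1-\omega)\rho(\alpha^g(a))\omega$. Since $\omega\rho(\cdot)\omega=\Phi(\cdot)\otimes P$, we have $R_g^\ast R_g=\alpha^g(v)\otimes P$. Moreover $\|R_g-R_1\|\leq\ell(g)$. For any unit vector $\xi$ in a faithful representation, Minkowski's inequality in $L^2(\mu)$ yields:
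\begin{equation*}
\|R_1\xi\|\leq\left(\int\|R_g\xi\|^2\,d\mu(g)\right)^{1/2}+s\leq2s.
\end{equation*}
Hence $\bn(a,\Phi(a))=\|R_1\|\leq2s$. If $b\in\sa{\B}$ and $\Lip(b)\leq1$, then $\Lip(\Phi'(b))\leq1$ and $\bn(\Phi'(b),b)\leq2s+\|\Phi\Phi'(b)-b\|\leq3s$. So the reach is at most $3s$.

For $\chi\in\St(\B)$, the product of $\chi$ with the vector state of $\xi_0$ equals $1$ at $\omega$. It restricts to $\chi$ on $\B$ and to $\chi\circ\Phi$ on $\A$. Any $\psi\in\St(\A)$ is within $s$ of $(\psi\circ\Phi')\circ\Phi$, so the height is at most $s$.
\end{proof}

We apply this theorem to two families of quantum metrics, which we treat together.

\begin{hypothesis}\label{hyp}
We fix a norm $|\cdot|$ on $\R^2$ which is invariant under $(t_1,t_2)\mapsto(t_1,-t_2)$, with dual norm $|\cdot|_\ast$, and a nonincreasing sequence $(r_n)_{n\in\N}$ of positive numbers with limit $0$. We set $r_{-1}=\infty$. The algebras $\ncs{\theta}{n}$ are all endowed with Lip-norms $\Lip$ of one of the two following types.
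\begin{enumerate}
\item[(A)] Let $\ell$ be the length function induced by $|\cdot|$ on $\T^2=\R^2/\Z^2$. For $g=(g_k)_{k\in\N}\in\sol^2$ and $a\in\sa{\ncs{\theta}{n}}$, we set:
\begin{equation*}
\ell_\infty(g)=\sup_{k\in\N}\min\{\ell(g_k),r_{k-1}\},\qquad\Lip(a)=\sup_{g\neq1}\frac{\|\alpha^g(a)-a\|}{\ell_\infty(g)}.
\end{equation*}
For $r_n=M/(n+1)$, with $M$ the diameter of $\T^2$, these are the Lip-norms that \cite{LP} attaches to $\ell$, on the solenoid and on the tori.
\item[(B)] Let $\gamma_1,\gamma_2,\gamma_3$ be anticommuting self-adjoint unitaries on a finite dimensional Hilbert space $E$. Let $\ncs{\theta}{n}$ act on $\ell^2(\Gamma_n)$ by $W_x\delta_y=\theta(x_1y_2)\delta_{x+y}$. Let $X_1,X_2,F$ multiply $\delta_y$ by $y_1$, $y_2$ and $p^{\min\{k:y\in\Gamma_k\}}$. We set:
\begin{equation*}
D=X_1\otimes\gamma_1+X_2\otimes\gamma_2+F\otimes\gamma_3,\qquad\Lip(a)=\|[D,a]\|.
\end{equation*}
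These spectral triples are metric, and their Lip-norms are compatible with the inclusions $\ncs{\theta}{n}\subseteq\ncs{\theta}{\infty}$ \cite{FLP2}. In this case, $r_n=p^{-n}$ and $|\cdot|$ is $2\pi$ times the Euclidean norm.
\end{enumerate}
\end{hypothesis}

Hypothesis (\ref{hyp}) is in force from now on. The letters $c,C$ denote positive constants, which may change from line to line. They depend only on $p$, $|\cdot|$, $(r_n)$, and on $\Omega$ where it occurs. We write $X\asymp Y$ for $cY\leq X\leq CY$. For any $a\in\ncs{\theta}{n}$, we set:
\begin{equation*}
\Leaf(a)=\sup\left\{\|\alpha^t(a)-a\|/|t|:t\in\R^2\setminus\{0\}\right\}.
\end{equation*}
If $h(s)=\sum c_ke(ks)$ is a trigonometric polynomial and $u$ is a unitary, $h(u)$ means $\sum c_ku^k$.

\begin{proposition}\label{lip-prop}
Let $\theta,\eta\in\sol$, $N\in\N$ and $n\in\Nbar$.
\begin{enumerate}
\item For $a\in\sa{\ncs{\theta}{\infty}}$, we have $\Leaf(a)\leq\Lip(a)$, $\Lip(\E_Na)\leq\Lip(a)$ and $\|a-\E_Na\|\leq Cr_N\Lip(a)$.
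\item For $a\in\sa{\ncs{\theta}{N}}$, we have $\Lip(a)\leq C(\Leaf(a)+\|a\|/r_{N-1})$.
\item For $x\in\Z^2$ and any real trigonometric polynomial $h$, we have $\Lip(h(W_x))\leq|x|_\ast\|h'\|_\infty$.
\item The maps (\ref{Phi-eq}) between $\ncs{\theta}{N}$ and $\ncs{\eta}{N}$ do not increase $\Lip$.
\item The map $W_{(x_1,x_2)}\mapsto W_{(x_1,-x_2)}$ is an isometric isomorphism from $\ncs{\theta}{n}$ onto $\ncs{\bar\theta}{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\Lip$ is invariant under $\alpha$ and lower semi-continuous, so $\E_N$ does not increase it.

\emph{Case (A).} The element of $\sol^2$ which gives $\alpha^t$ is $(p^{-k}t+\Z^2)_{k\in\N}$, and its length is at most $|t|$. On the annihilator of $\Gamma_N$, we have $\ell_\infty\leq r_N$. This proves (1). On $\ncs{\theta}{0}$, every $\alpha^g$ equals some $\alpha^t$ with $|t|=\ell(g_0)\leq\ell_\infty(g)$. So $\Lip=\Leaf$ on $\sa{\ncs{\theta}{0}}$, which gives (3), and (2) for $N=0$.

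Let $N\geq1$, and choose $\varepsilon_0>0$ so that all nonzero vectors of $\Z^2$ have norm greater than $(p+1)\varepsilon_0$. If $\ell_\infty(g)<\min\{\varepsilon_0,r_{N-1}\}$, then each $g_k$ with $k\leq N$ has a lift $t_k\in\R^2$ with $|t_k|\leq\ell_\infty(g)$. The vectors $pt_{k+1}-t_k\in\Z^2$ must vanish, so $\alpha^g=\alpha^{t_0}$ on $\ncs{\theta}{N}$. For the other $g$, we use $\|\alpha^g(a)-a\|\leq2\|a\|$. This proves (2). Assertion (4) follows from equivariance, and (5) from the symmetry of the norm.

\emph{Case (B).} Taking anticommutators of $[D,a]$ with $t_1\gamma_1+t_2\gamma_2$ and with $\gamma_3$ shows that $2\pi\|[t\cdot X,a]\|\leq|t|\Lip(a)$ and $\|[F,a]\|\leq\Lip(a)$. As $e(t\cdot X)$ implements $\alpha^t$, we get $\Leaf\leq\Lip$. For $k\geq1$, let $a_k=\E_ka-\E_{k-1}a$. If $P_k$ is the projection onto $\ell^2(\Gamma_k)$, then:
\begin{equation*}
(P_k-P_{k-1})[F,a]P_{k-1}=a_k(p^k-F)P_{k-1}.
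\end{equation*}
So $\|a_kP_{k-1}\|\leq2p^{-k}\Lip(a)$. The space $\ell^2(\Gamma_k)$ is the orthogonal sum of $p^2$ images of $\ell^2(\Gamma_{k-1})$ by twisted right translations, which commute with $a_k$. Hence $\|a_k\|\leq2p^{1-k}\Lip(a)$, and we obtain (1) by summing over $k>N$.

Assertion (2) follows from $\|[X_j,a]\|\leq\Leaf(a)$ and from $0\leq F-1\leq p^N-1$ on $\ell^2(\Gamma_N)$. For (3), we note that $2i\pi[D,h(W_x)]=h'(W_x)\otimes(x_1\gamma_1+x_2\gamma_2)$. For (4), we define an isometry from $\ell^2(\Gamma_N)$ to $\ell^2(\Gamma_N)\otimes\mathscr{K}$ by:
\begin{equation}\label{V-eq}
V\delta_y=\delta_y\otimes\pi(W_y)^\ast\xi_0.
\end{equation}
In the algebra with multiplier $\theta\bar\eta$, we have $W_{x+y}W_y^\ast=(\bar\theta\eta)(x_1y_2)W_x$. It follows that $\Phi(a)=V^\ast(a\otimes1)V$. Since $V$ intertwines $D$ and $D\otimes1$, we get $\Lip(\Phi(a))\leq\Lip(a)$, and likewise for $\Phi'$. Last, the reflection of $\Gamma_n$ implements the map in (5) and carries $D$ to $-\gamma_2D\gamma_2$, which defines the same seminorm.
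\end{proof}

\begin{corollary}\label{upper-cor}
For all $\theta,\eta\in\sol$, $N\in\N$ and $m>N$:
\begin{equation*}
\qp(\ncs{\theta}{m},\ncs{\theta}{N})\leq Cr_N\quad\text{and}\quad\qp(\ncs{\theta}{N},\ncs{\eta}{N})\leq Cp^N\ang{\theta_{2N}\bar\eta_{2N}}^{1/2}.
\end{equation*}
\end{corollary}

\begin{proof}
The first bound is obtained as in \cite{LP}. The bridge given by the inclusion, with pivot $1$, has height $0$, and its reach is at most $Cr_N$ by Proposition (\ref{lip-prop}).

Let $s=p^N\ang{\theta_{2N}\bar\eta_{2N}}^{1/2}$. For one choice of sign, $(\theta\bar\eta)(x_1y_2)=e(\pm s^2x_1y_2)$ for all $x,y\in\Gamma_N$. This multiplier is represented on $L^2(\R)$ by:
\begin{equation}\label{Weyl-eq}
(\pi(W_x)\xi)(z)=e(\pm sx_2z)\,\xi(z+sx_1).
\end{equation}
For $\xi_0(z)=2^{1/4}\exp(-\pi z^2)$, we have $|\varphi(W_x)|^2=\exp(-\pi s^2(x_1^2+x_2^2))$. So $\mu$ is the image, in the dual group $\R^2/p^N\Z^2$, of the centered Gaussian measure with covariance $\frac{s^2}{2\pi}$ times the identity. By Proposition (\ref{lip-prop}), Theorem (\ref{bridge-thm}) applies with the length function induced by $|\cdot|$ on this group. The second moment of this length function is at most $Cs^2$.
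\end{proof}

\section{Almost commuting unitaries from tunnels}

This section prepares the lower bounds. We write $\com(u,v)=uvu^{-1}v^{-1}$. For a unital C*-algebra $\B$, let $\mathcal{P}(\B)$ be the set of pairs of unitaries $(u,v)$ with $\|\com(u,v)-\lambda\|<1$ for some $\lambda\in\T$. We need a Bott element and a trace formula, as in \cite{EL,Exel,HL,HW}, which are uniform in $\lambda$ and additive. We obtain them by imitating Milnor's construction of symbols \cite[\S8]{Milnor}.

\begin{lemma}\label{bott-lemma}
There is a locally constant map $\beta:\mathcal{P}(\B)\to K_0(\B)/\Z[1]$ with the following properties.
\begin{enumerate}
\item If $\com(u,v)$ and $\com(u',v)$ are at distance less than $1/2$ from $\T1$, then $\beta(uu',v)=\beta(u,v)+\beta(u',v)$. The same holds in the second variable.
\item For any tracial state $\tau$, the number $I_\tau(u,v)=e(\tau_\ast\beta(u,v))$ satisfies $|I_\tau(u,v)-\lambda|\leq\|\com(u,v)-\lambda\|$ whenever $\lambda\in\T$ and the right side is less than $1$.
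\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the identity component of the unitary group of $M_4(\B)$, and let $\widetilde U$ be its universal covering group. The central subgroup $\pi_1(U)$ maps to $K_0(\B)$ by Bott periodicity. For $g,g'\in U$, the commutator $\tilde\com(g,g')\in\widetilde U$ of any two lifts depends only, and continuously, on $(g,g')$. For $H\in\sa{\B}$, let $\Exp(H)\in\widetilde U$ be the class of the path $r\in[0,1]\mapsto\mathrm{diag}(e(rH),1,1,1)$.

Let $(u,v)\in\mathcal{P}(\B)$. By Whitehead's lemma, $\hat u=\mathrm{diag}(u,u^\ast,1,1)$ and $\check v=\mathrm{diag}(v,1,v^\ast,1)$ lie in $U$. Their commutator is $\mathrm{diag}(\com(u,v),1,1,1)$. A continuous branch of the logarithm on the arc $\{z\in\T:|z-\lambda|<1\}$ gives $H\in\sa{\B}$ with $e(H)=\com(u,v)$. We define $k\in\pi_1(U)$ by:
\begin{equation}\label{k-eq}
\Exp(H)=k\,\tilde\com(\hat u,\check v),
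\end{equation}
and we let $\beta(u,v)$ be the class of $k$. Changing $\lambda$ or the branch adds an integer to $H$, hence a multiple of $[1]$ to the image of $k$. So $\beta$ is well defined. It is locally constant because $\pi_1(U)$ is discrete in $\widetilde U$.

For (1), we have $\widehat{uu'}=\hat u\hat u'z$ with $z=\mathrm{diag}(1,\com(u',u),1,1)$. By Whitehead's lemma, $z$ is joined to $1$ within the block of indices $\{2,4\}$, while $\check v$ is joined to $1$ within the block $\{1,3\}$. Thus $z$ and $\check v$ have commuting lifts. Let $H',k'$ be attached to $(u',v)$. The identity $\com(gg',f)=g\com(g',f)g^{-1}\com(g,f)$ gives:
\begin{equation*}
kk'\,\tilde\com(\widehat{uu'},\check v)=\Exp(uH'u^\ast)\Exp(H).
\end{equation*}
Write $H=s+h$ and $H'=s'+h'$, with $s,s'\in\R$, so that $e(rh)$ and $e(rh')$ stay at distance less than $1/2$ from $1$ for $r\in[0,1]$. The path $r\mapsto e(ruh'u^\ast)e(rh)$ stays at distance less than $1$ from $1$. Taking its principal logarithm, we see that it is homotopic, with fixed endpoints, to $r\mapsto e(rh'')$, where $2i\pi h''$ is the principal logarithm of its endpoint. Hence the right side above is $\Exp(s+s'+h'')$, and $s+s'+h''$ is a valid choice of $H$ for $(uu',v)$. This proves additivity in $u$. For the second variable, we use the blocks $\{3,4\}$ and $\{1,2\}$.

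For (2), the de la Harpe-Skandalis determinant $\gamma\mapsto\frac{1}{2i\pi}\int_0^1(\mathrm{Tr}\otimes\tau)(\gamma'\gamma^{-1})$ defines a group morphism $\widetilde U\to\R$ which agrees with $\tau_\ast$ on $\pi_1(U)$ \cite{dHS}. It vanishes on commutators, so (\ref{k-eq}) gives $\tau_\ast(k)=\tau(H)$. If $H=s+h$ with $e(s)=\lambda$ and $\|h\|<1/6$, then $|e(\tau(h))-1|\leq\|e(h)-1\|$, as claimed.
\end{proof}

By following short geodesics in the unitary group, we deduce that:
\begin{equation}\label{stable-eq}
\max\{\|\com(u,v)-\lambda\|,\|u-u'\|,\|v-v'\|\}\leq\tfrac{1}{10}\implies\beta(u',v')=\beta(u,v).
\end{equation}
Also, $\beta$ is unchanged when $u$ or $v$ is multiplied by an element of $\T$.

\begin{definition}
Let $\vartheta\in\T$ and let $J\geq1$ be an integer. Unitaries $u_1,\ldots,u_J$, $v_1,\ldots,v_J$ form a \emph{$(\vartheta,J)$-system} when all the norms $\|u_{j+1}-u_ju_1\|$, $\|v_{k+1}-v_kv_1\|$ and $\|\com(u_j,v_k)-\vartheta^{jk}\|$ are at most $1/10$.
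\end{definition}

Although the errors in a system are not small, a long system determines $\vartheta$ accurately. The square in the next estimate is the source of the exponent $1/2$ in our lower bounds.

\begin{lemma}\label{square-lemma}
For any $(\vartheta,J)$-system in $\B$, we have $[u_j]=j[u_1]$ and $[v_k]=k[v_1]$ in $K_1(\B)$, and $\beta(u_j,v_k)=jk\,\beta(u_1,v_1)$. For any tracial state $\tau$ of $\B$:
\begin{equation*}
\ang{\bar\vartheta\,I_\tau(u_1,v_1)}\leq J^{-2}.
\end{equation*}
\end{lemma}

\begin{proof}
The identities follow by induction, using (\ref{stable-eq}) and Lemma (\ref{bott-lemma}) for the last one. Let $z=\bar\vartheta I_\tau(u_1,v_1)$. By Lemma (\ref{bott-lemma}) again, $|z^{jk}-1|\leq1/10$, so $\ang{z^{jk}}\leq1/4$ for all $j,k\leq J$. Now, if $w\in\T$ and $\ang{w^k}\leq s\leq1/4$ for all $k\leq J$, then $\ang{w^k}=k\ang{w}$ by induction, so $\ang{w}\leq s/J$. We apply this first to each $z^j$, and then to $z$.
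\end{proof}

We next produce systems from tunnels. We extend every Lip-norm by setting $\Lip(d)=\Lip(\Re d)+\Lip(\Im d)$. Then $\Lip(\lambda d)\leq2|\lambda|\Lip(d)$ for $\lambda\in\C$, and $\Lip(dd')\leq4\Omega(\|d\|\Lip(d')+\Lip(d)\|d'\|)$. Let $\pi$ be either quotient map of a tunnel of extent at most $\varepsilon$. Evaluating on states, we get:
\begin{equation}\label{norm-eq}
\|d\|\leq\|\pi(d)\|+\varepsilon\Lip(d)\text{ if }d=d^\ast,\qquad\|d\|\leq2\|\pi(d)\|+\varepsilon\Lip(d)\text{ in general.}
\end{equation}
Given a tunnel $\D$ from $\A=\ncs{\theta}{m}$, we choose for each $x\in\Gamma_m$ a lift $d_x\in\D$ of $W_x$ with $\Lip(d_x)\leq2\Lip(W_x)$. For $N\in\N$, we set $r_{N,m}=r_N$ if $N<m$, and $r_{N,m}=0$ if $N=m$.

\begin{lemma}\label{system-lemma}
The following holds for all $\kappa>0$ below some constant. Let an $\Omega$-tunnel from $\ncs{\theta}{m}$ to any $(\B,\Lip_\B)$ have extent at most $\varepsilon\in(0,\kappa]$. Let $N\in\N$ be the largest integer with $N\leq m$ and $r_{N-1}\geq\varepsilon/\kappa$, and let $J=\lfloor\kappa p^N/\varepsilon\rfloor$. Then:
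\begin{equation}\label{NJ-eq}
J\geq p^N,\qquad p^N/J\leq2\varepsilon/\kappa,\qquad r_{N,m}\leq\varepsilon/\kappa.
\end{equation}
Moreover, $\pi_\B(d_{(jp^{-N},0)})$ and $\pi_\B(d_{(0,kp^{-N})})$ are invertible for $1\leq j,k\leq J$, and their unitary parts $u_j,v_k$ form a $(\theta_{2N},J)$-system.
\end{lemma}

\begin{proof}
Expression (\ref{NJ-eq}) follows from the definitions. Below, the constants do not depend on $\kappa\leq1$. For the points $x$ under consideration, Proposition (\ref{lip-prop}) gives $\Lip(d_x)\leq C(Jp^{-N}+1/r_{N-1})\leq C\kappa/\varepsilon$. So $\|d_x\|\leq C$ by (\ref{norm-eq}). Consider the elements:
\begin{equation*}
d_x^\ast d_x-1,\qquad d_xd_x^\ast-1,\qquad d_xd_y-\theta(x\wedge y)d_yd_x,
\end{equation*}
together with $d_{x+y}-d_xd_y$ when $x,y,x+y$ are among our points on one axis. They lie in $\ker\pi_\A$ and their Lip-norms are at most $C\kappa/\varepsilon$. By (\ref{norm-eq}), their norms are at most $C\kappa$. For small $\kappa$, each $\pi_\B(d_x)$ is thus invertible and within $C\kappa$ of its unitary part, and the relations of a system hold up to $C\kappa\leq1/10$.
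\end{proof}

When $\B$ is itself one of our algebras, we must compute $\beta(u_1,v_1)$. The $K_1$ classes of a pair do not determine its Bott element, so metric information is needed. We start with exact isomorphisms.

\begin{lemma}\label{rigid-lemma}
Let $\phi:\ncs{\theta}{m}\to\ncs{\eta}{n}$ be a *-isomorphism. Assume that $\Leaf(\phi(h(W_x)))\leq|x|_\ast\|h'\|_\infty$ for all $x\in\Z^2$ and all real trigonometric polynomials $h$, and that the same holds for $\phi^{-1}$. Then there is a linear map $T$ of $\R^2$, with $\det T=\pm1$ and $T\Gamma_m=\Gamma_n$, such that $\phi(W_x)\in\T W_{Tx}$ for all $x\in\Z^2$.
\end{lemma}

\begin{proof}
By (\ref{K-eq}), $K_1(\phi)$ is an isomorphism from $\Gamma_m$ onto $\Gamma_n$. Let $T$ be its linear extension.

Let $t\in\R^2$, and let $b\in\ncs{\eta}{n}$ with $\Leaf(b)<\infty$. The quotients $(\alpha^{st}(b)-b)/s$ are bounded, and their Fourier coefficients converge as $s\to0$. So they converge weakly, in the von Neumann algebra of the trace $\tau$, to an element $\partial_tb$ of norm at most $|t|\Leaf(b)$, with Fourier coefficients $2i\pi(y\cdot t)\hat b(y)$. The map $\partial_t$ is a derivation, and $\tau\circ\partial_t=0$.

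Fix $x\in\Z^2\setminus\{0\}$, and set $u=\phi(W_x)$ and $w=|x|_\ast$. By assumption, $\Leaf(u)<\infty$. For smooth invertible $b$, the number $\tau(b^{-1}\partial_tb)$ depends only on the $K_1$ class of $b$ \cite{Connes}. We apply this to mollifications of $u$ along $\R^2$. They converge to $u$ in norm, and their derivatives are bounded and converge weakly to $\partial_tu$. Since $[u]=[W_{Tx}]$, we get $\tau(u^{-1}\partial_tu)=2i\pi\,Tx\cdot t$. For $k\neq0$, we have $k\tau(u^{k-1}\partial_tu)=\tau(\partial_t(u^k))=0$. Since $\tau(u^j\partial_t(u^k))=k\tau(u^{j+k-1}\partial_tu)$, we obtain, for any real trigonometric polynomial $h$:
\begin{equation}\label{wind-eq}
\tau\big(h'(u)\,\partial_t(h(u))\big)=(Tx\cdot t)\int_0^1h'(s)^2\,ds.
\end{equation}

Let $h$ run through the Fej\'er means of $s\mapsto\mathrm{dist}(s,\Z)$. Then $\|h'\|_\infty\leq1$, the integral $\int_0^1(h')^2$ tends to $1$, and the Fourier coefficient $\hat h(1)$ tends to $-\pi^{-2}$. The left side of (\ref{wind-eq}) is bounded by $|t|w$, so $|Tx|_\ast\leq|x|_\ast$. This extends to $\R^2$ by homogeneity and density, and it also holds for $T^{-1}$. Hence $T$ preserves $|\cdot|_\ast$, and $\det T=\pm1$.

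Now choose $t=t_x$ with $|t|=1$ and $Tx\cdot t=w$. By (\ref{wind-eq}), in the norm of $L^2(\tau)$:
\begin{equation*}
\|\partial_t(h(u))-wh'(u)\|_2^2\leq2w^2\left(1-\int_0^1(h')^2\right).
\end{equation*}
The same bound holds for every translate $h(\cdot+s)$. Integrating the corresponding elements against $e(-s)\,ds$, we see that it also bounds $|\hat h(1)|^2\|\partial_tu-2i\pi wu\|_2^2$. In the limit, $\partial_tu=2i\pi wu$. Therefore the Fourier support $S(x)$ of $\phi(W_x)$ lies on a line orthogonal to $t_x$.

The set $\{z\in\R^2:|Tz\cdot t_x|<|Tz|_\ast\}$ is a nonempty open cone, so it contains both $x'$ and $x+x'$ for some $x'\in\Z^2$. Then neither $t_{x'}$ nor $t_{x+x'}$ is parallel to $t_x$. By the first fact, addition is injective on $S(x)\times S(x')$. So there is no cancellation in the Fourier coefficients of $\phi(W_x)\phi(W_{x'})$, and $S(x)+S(x')\subseteq S(x+x')$. The difference of any two points of $S(x)$ is thus orthogonal to $t_{x+x'}$ as well as to $t_x$. Hence $S(x)$ is a single point, which is $Tx$ by (\ref{K-eq}).
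\end{proof}

A compactness argument carries this rigidity over to tunnels. We will not need a rate.

\begin{proposition}\label{rigid-prop}
For each $i\in\N$, let $\D_i$ be an $\Omega$-tunnel from $\A_i=\ncs{\theta^i}{m_i}$ to $\B_i=\ncs{\eta^i}{n_i}$, with lifts $d_x^i$ as above, and assume that the extents tend to $0$. Let $\U$ be a free ultrafilter on $\N$. There exist a linear map $T$ with $\det T=\pm1$ and scalars $\lambda_x\in\T$ such that, for each $x\in\Z^2$, we have $Tx\in\Gamma_{n_i}$ for $\U$-almost all $i$, and:
\begin{equation*}
\lim_{i\to\U}\|\pi_{\B_i}(d_x^i)-\lambda_xW_{Tx}\|=0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\theta,\eta\in\sol$ and $m,n\in\Nbar$ be the limits of our parameters along $\U$. In the C*-ultraproduct of the $\A_i$, the classes of the sequences $(a_i)$ with $\sup_i(\|a_i\|+\Lip(a_i))<\infty$ form a *-subalgebra. Let $\A_\U$ be its closure, and define $\B_\U$ and $\D_\U$ similarly. By (\ref{norm-eq}) and the C*-identity, the quotient maps induce isometric *-morphisms from $\D_\U$ to $\A_\U$ and to $\B_\U$. They are onto, since lifts with bounded Lip-norms of a bounded sequence are bounded, again by (\ref{norm-eq}). We obtain a *-isomorphism $\phi:\A_\U\to\B_\U$.

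We claim that $\A_\U=\ncs{\theta}{m}$. For $x\in\Gamma_m$, the generator $W_x$ belongs to $\U$-almost all $\A_i$, and its Lip-norm is bounded in $i$ by Proposition (\ref{lip-prop}). These sequences satisfy the relations of $\ncs{\theta}{m}$. The resulting *-morphism $\ncs{\theta}{m}\to\A_\U$ pulls the limit of the canonical traces back to $\tau$, so it is injective. Let $s>0$. Compose $\E_N$, for $N$ large, with the average of $\alpha^t$ against a Fej\'er kernel of high order on $\R^2/p^N\Z^2$. By Proposition (\ref{lip-prop}), we get a finitely supported Fourier multiplier $K$, independent of $i$, with $\|a-Ka\|\leq s\Lip(a)$ on every $\A_i$. Since bounded Fourier coefficients converge along $\U$, our morphism has dense range. This proves the claim, and likewise $\B_\U=\ncs{\eta}{n}$. Under these identifications, each $\alpha^t$ acts coordinatewise.

Let $x\in\Z^2$ and let $h$ be a real trigonometric polynomial. By Proposition (\ref{lip-prop}), $h(W_x)$ has self-adjoint lifts to $\D_i$ with Lip-norms at most $|x|_\ast\|h'\|_\infty+2^{-i}$. Their images in $\B_i$ obey the same bound for $\Lip$, hence for $\Leaf$, and they represent $\phi(h(W_x))$. The same argument applies to $\phi^{-1}$. Lemma (\ref{rigid-lemma}) concludes the proof, since $(\pi_{\B_i}(d_x^i))_{i\in\N}$ represents $\phi(W_x)$.
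\end{proof}

\section{Distances between noncommutative solenoids and quantum tori}

We now combine the two previous sections.

\begin{notation}
For $\theta,\eta\in\sol$ and $n\leq m$ in $\Nbar$, we set:
\begin{equation*}
\dd^+_{m,n}(\theta,\eta)=\inf\left\{r_{N,m}+p^N\ang{\theta_{2N}\bar\eta_{2N}}^{1/2}:N\in\N,\ N\leq n\right\}
\end{equation*}
and $\dd_{m,n}(\theta,\eta)=\min\{\dd^+_{m,n}(\theta,\eta),\dd^+_{m,n}(\theta,\bar\eta)\}$. Both numbers are at most $r_0+1$.
\end{notation}

\begin{theorem}\label{main-thm}
Assume Hypothesis (\ref{hyp}) and let $\Omega\geq1$. There exist $c,C>0$ such that, for all $\theta,\eta\in\sol$ and all $n\leq m$ in $\Nbar$:
\begin{equation*}
c\,\dd_{m,n}(\theta,\eta)\leq\dpr_\Omega(\ncs{\theta}{m},\ncs{\eta}{n})\leq2\qp(\ncs{\theta}{m},\ncs{\eta}{n})\leq C\,\dd_{m,n}(\theta,\eta).
\end{equation*}
\end{theorem}

\begin{proof}
For any integer $N\leq n$, we go from $\ncs{\theta}{m}$ to $\ncs{\eta}{n}$ through $\ncs{\theta}{N}$ and $\ncs{\eta}{N}$. Corollary (\ref{upper-cor}) then bounds $\qp$ by $C\dd^+_{m,n}(\theta,\eta)$. By Proposition (\ref{lip-prop}), we may replace $\eta$ by $\bar\eta$. This proves the last inequality, and the middle one is part of Theorem-Definition (\ref{prop-def}).

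Suppose that the first inequality fails for every $c>0$. Then there are $\Omega$-tunnels from $\ncs{\theta^i}{m_i}$ to $\ncs{\eta^i}{n_i}$, with $n_i\leq m_i$, of extents at most $\varepsilon_i>0$, such that:
\begin{equation}\label{absurd-eq}
\lim_{i\to\infty}\dd_{m_i,n_i}(\theta^i,\eta^i)/\varepsilon_i=\infty.
\end{equation}
In particular, $\varepsilon_i$ tends to $0$. Fix $\kappa$ as in Lemma (\ref{system-lemma}), and let $\U$ and $T$ be as in Proposition (\ref{rigid-prop}). What follows holds for $\U$-almost all $i$, and we drop this index.

Lemma (\ref{system-lemma}) gives integers $N$ and $J\geq p^N$, and a $(\theta_{2N},J)$-system in $\ncs{\eta}{n}$. Let $e_1,e_2$ be the canonical basis of $\Z^2$. The elements $u_{p^N}$ and $v_{p^N}$ are the unitary parts of the images of $d_{e_1}$ and $d_{e_2}$. By Proposition (\ref{rigid-prop}), they lie within $1/10$ of $\T W_{Te_1}$ and $\T W_{Te_2}$, respectively.

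We first use $K_1$. Let $y,y'\in\Gamma_n$ correspond to $[u_1],[v_1]$ under (\ref{K-eq}). Lemma (\ref{square-lemma}) gives $p^Ny=Te_1$ and $p^Ny'=Te_2$. Thus $y\wedge y'=\pm p^{-2N}$. When $n$ is finite, $y\wedge y'\in p^{-2n}\Z$. So in all cases $N\leq n$.

We then use $K_0$. By Lemma (\ref{square-lemma}), Expression (\ref{stable-eq}) and Lemma (\ref{bott-lemma}):
\begin{equation*}
p^{2N}\beta(u_1,v_1)=\beta(u_{p^N},v_{p^N})=\beta(W_{p^Ny},W_{p^Ny'})=p^{2N}\beta(W_y,W_{y'}).
\end{equation*}
By (\ref{K-eq}), we may cancel $p^{2N}$. Since $\com(W_y,W_{y'})$ is the scalar $\eta(y\wedge y')$, we get:
\begin{equation*}
I_\tau(u_1,v_1)=I_\tau(W_y,W_{y'})=\eta_{2N}^{\pm1}.
\end{equation*}
Lemma (\ref{square-lemma}) now reads $\ang{\theta_{2N}\eta_{2N}^{\mp1}}\leq J^{-2}$. With (\ref{NJ-eq}), we conclude that:
\begin{equation*}
\dd_{m,n}(\theta,\eta)\leq r_{N,m}+p^N/J\leq3\varepsilon/\kappa,
\end{equation*}
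which contradicts (\ref{absurd-eq}).
\end{proof}

We single out three cases. The first shows that the bound $M/(n+1)$ of \cite{LP} has the optimal order, and that changing the parameter of the torus cannot improve it.

\begin{corollary}
The following statements hold for both $\qp$ and $\dpr$.
\begin{enumerate}
\item For $\theta\in\sol$ and $n\in\N$, we have $\qp(\ncs{\theta}{\infty},\ncs{\theta}{n})\asymp\inf_\eta\qp(\ncs{\theta}{\infty},\ncs{\eta}{n})\asymp r_n$.
\item If $\theta_0=e(s)$ and $\eta_0=e(s')$ with $s,s'\in[0,1/2]$, then the quantum tori $\ncs{\theta}{0}$ and $\ncs{\eta}{0}$ satisfy $\qp(\ncs{\theta}{0},\ncs{\eta}{0})\asymp|s-s'|^{1/2}$.
\item We have $\qp(\ncs{\theta}{\infty},\ncs{\eta}{\infty})=0$ if and only if $\eta\in\{\theta,\bar\theta\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we have $\dd_{\infty,n}(\theta,\eta)\geq r_n$, with equality if $\eta=\theta$. For (2), we have $\dd_{0,0}(\theta,\eta)=|s-s'|^{1/2}$. For (3), let $\zeta\in\sol$. The sequence $p^{2N}\ang{\zeta_{2N}}$ is nondecreasing, and the $r_N$ are positive with limit $0$. So the infimum of $r_N+p^N\ang{\zeta_{2N}}^{1/2}$ vanishes exactly when $\zeta=1$.
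\end{proof}

Our bridges also control the Dirac operators. The next lemma uses the direct sum construction of metrical tunnels found in \cite{FLP1}.

\begin{lemma}\label{spec-lemma}
Let $(\A,\Hil,D)$ and $(\B,\Hil',D')$ be metric spectral triples, where $\Hil'\subseteq\Hil$ reduces $D$ and $D'$ is the restriction of $D$. Let $P$ be the projection onto $\Hil'$, and let $(\A\oplus\B,\Lip)$, with its coordinate maps, be a tunnel of extent at most $\varepsilon$, where $\varepsilon>0$. Assume that:
\begin{equation*}
\|\xi-P\xi\|\leq\varepsilon\DN(\xi)\quad\text{and}\quad\|a\xi'-b\xi'\|\leq\varepsilon\Lip(a,b)\DN(\xi')
\end{equation*}
for all $\xi$, $\xi'$ and $(a,b)$ in the domains of $D$, $D'$ and $\Lip$. Then the spectral propinquity between the two triples is at most $2\varepsilon$.
\end{lemma}

\begin{proof}
Endow $\C\oplus\C$ with the Lip-norm $|z-z'|/\varepsilon$, which gives a tunnel of extent $\varepsilon$. On the correspondence $\Hil\oplus\Hil'$, set:
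\begin{equation*}
\TN(\xi,\xi')=\max\{\DN(\xi),\DN(\xi'),\|\xi-\xi'\|/\varepsilon\}.
\end{equation*}
Its unit ball is closed in a product of compact sets. The pairs $(\xi,P\xi)$ and $(\xi',\xi')$ show that its quotients are the graph norms. Condition (2) of Theorem-Definition (\ref{spec-def}) follows from $\|a\xi-b\xi'\|\leq\|a\|\|\xi-\xi'\|+\|a\xi'-b\xi'\|$. Moreover:
\begin{equation*}
|\langle\xi,\nu\rangle-\langle\xi',\nu'\rangle|\leq2\varepsilon\,\TN(\xi,\xi')\TN(\nu,\nu'),
\end{equation*}
which is Condition (3). Since $e^{itD}\oplus e^{itD'}$ preserves $\TN$, this inequality, applied to the same pairs, bounds the Hausdorff distance in Theorem-Definition (\ref{spec-def}) by $2\varepsilon$, uniformly in $t\in\R$.
\end{proof}

\begin{theorem}\label{spec-thm}
For the spectral triples of Case (B), for all $\theta,\eta\in\sol$ and all $n\leq m$ in $\Nbar$:
\begin{equation*}
c\,\dd_{m,n}(\theta,\eta)\leq\spr(\ncs{\theta}{m},\ncs{\eta}{n})\leq C\,\dd^+_{m,n}(\theta,\eta).
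\end{equation*}
In particular, $\spr(\ncs{\theta}{\infty},\ncs{\theta}{n})\asymp p^{-n}$, and the triples depend continuously on $(\theta,n)\in\sol\times\Nbar$. If the triples are even, in the sense that a self-adjoint unitary of $E$ anticommutes with $\gamma_1,\gamma_2,\gamma_3$, then $\spr(\ncs{\theta}{m},\ncs{\eta}{n})\asymp\dd_{m,n}(\theta,\eta)$.
\end{theorem}

\begin{proof}
By definition, $\spr\geq\min\{\sqrt2/2,\dpr\}$. As $\dd_{m,n}$ is bounded, Theorem (\ref{main-thm}) gives the lower bound. For the upper bound, it suffices to prove the two estimates of Corollary (\ref{upper-cor}) for $\spr$. We apply Lemma (\ref{spec-lemma}) to the tunnels (\ref{sum-eq}) of the two bridges used there.

For $\ncs{\theta}{m}$ and $\ncs{\theta}{N}$, we have $\|a-b\|\leq Cp^{-N}\Lip(a,b)$. Since $D^2=X_1^2+X_2^2+F^2$, we also have $\|\xi-P\xi\|\leq p^{-N}\|D\xi\|$. The lemma applies with $\varepsilon=Cp^{-N}$.

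For $\ncs{\theta}{N}$ and $\ncs{\eta}{N}$, the Hilbert spaces and Dirac operators are equal. Let $s=p^N\ang{\theta_{2N}\bar\eta_{2N}}^{1/2}$. If $s=0$, the triples coincide, so we assume $s>0$. Compressing by the pivot gives:
\begin{equation*}
\|\Phi(a)-b\|\leq\bn(a,b)\leq Cs\Lip(a,b).
\end{equation*}
As $\xi_0$ is a Schwartz function, (\ref{Weyl-eq}) gives $\|\pi(W_y)^\ast\xi_0-\xi_0\|\leq Cs|y|$. So the isometry (\ref{V-eq}) satisfies $\|V\xi-\xi\otimes\xi_0\|\leq Cs\|D\xi\|$. From the identity:
\begin{equation*}
\Phi(a)\xi-a\xi=V^\ast\big((a\otimes1)(V\xi-\xi\otimes\xi_0)+(a\xi\otimes\xi_0-Va\xi)\big),
\end{equation*}
we get $\|\Phi(a)\xi-a\xi\|\leq Cs(\|a\|+\Lip(a))\DN(\xi)$. The left side is unchanged if we subtract $\tau(a)$ from $a$. Since $\tau(a)$ is the mean of $\alpha^t(\E_0a)$ over $[0,1]^2$, Proposition (\ref{lip-prop}) gives $\|a-\tau(a)\|\leq C\Lip(a)$. Thus the lemma applies with $\varepsilon=Cs$.

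Last, the reflection of $\Gamma_n$ carries the triple over $\ncs{\eta}{n}$ to the triple over $\ncs{\bar\eta}{n}$ with operator $-\gamma_2D\gamma_2$. In the even case, a unitary of $E$ conjugates this operator to $D$, so we may replace $\eta$ by $\bar\eta$.
\end{proof}

\section{Optimal approximation by fuzzy tori}

The same invariant limits how well any finite dimensional space can approximate a noncommutative solenoid. Fuzzy tori, the twisted group C*-algebras of the groups $(\Z/k\Z)^2$, attain this limit.

\begin{notation}
For an integer $Q\geq1$ and $z\in\T$, let $\varrho_Q(z)$ be the minimum of $\ang{z\bar\vartheta}$ over the roots of unity $\vartheta$ of order at most $Q$. For $\theta\in\sol$ and $m\in\Nbar$, we set:
\begin{equation*}
\ff_Q(\theta,m)=\min\left\{r_{N,m}+p^N\left(Q^{-1}+\varrho_Q(\theta_{2N})^{1/2}\right):N\in\N,\ N\leq m\right\}.
\end{equation*}
\end{notation}

\begin{theorem}\label{finite-thm}
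Assume Hypothesis (\ref{hyp}). There is a constant $\Omega_0\geq1$ such that the following holds for all $\theta\in\sol$, $m\in\Nbar$ and $Q\geq1$.
\begin{enumerate}
\item Every $\Omega$-Leibniz quantum compact metric space $(\B,\Lip_\B)$ with $\dim\B\leq Q^2$ satisfies $\dpr_\Omega(\ncs{\theta}{m},\B)\geq c\,\ff_Q(\theta,m)$.
\item Some fuzzy torus $\F$ with $\dim\F\leq Q^2$ carries an $\Omega_0$-Leibniz Lip-norm for which $\dpr_{\Omega_0}(\ncs{\theta}{m},\F)\leq C\,\ff_Q(\theta,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $\ff=\ff_Q(\theta,m)$.

(1) Consider an $\Omega$-tunnel of extent at most $\varepsilon>0$, and a small constant $\kappa$. Since $\ff\leq r_0+2$, we may assume that $\varepsilon\leq\kappa$. Let $N$ and $J$ be as in Lemma (\ref{system-lemma}). We project the system given by that lemma to a simple summand $M_q(\C)$ of $\B$, so that $q\leq Q$. Since $K_0(M_q(\C))/\Z[1]$ has order $q$, the number $I_\tau(u_1,v_1)$ is a $q$-th root of unity. Lemma (\ref{square-lemma}) gives $\varrho_Q(\theta_{2N})\leq J^{-2}$.

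We next show that $J\leq Q$. Let $Y$ be the self-adjoint part of the span of the $W_x$ with $x\in\Gamma_N$ and $|x_1|,|x_2|\leq Jp^{-N}$. Its real dimension is $(2J+1)^2$. By Bernstein's inequality and Proposition (\ref{lip-prop}), we have $\Lip(a)\leq C\kappa\|a\|/\varepsilon$ on $Y$. So, if $\kappa$ is small enough, each $a$ in the unit ball of $Y$ has a self-adjoint lift $d$ with $\varepsilon\Lip(d)\leq1/8$. This ball contains at least $2^{\dim Y}$ points at mutual distances at least $1/2$. By (\ref{norm-eq}), the images of their lifts in $\sa{\B}$ have norms at most $9/8$ and mutual distances at least $1/4$. Comparing volumes gives $2^{(2J+1)^2}\leq10^{Q^2}$, so $J\leq Q$.

By (\ref{NJ-eq}), we conclude that $\ff\leq r_{N,m}+2p^N/J\leq5\varepsilon/\kappa$.

(2) Let $N$ be the least integer with $r_{N,m}\leq\ff$. Then $r_{N-1}>\ff$, and $N$ does not exceed the index at which $\ff$ is attained. The sequence $p^{2j}\varrho_Q(\theta_{2j})$ is nondecreasing, since $\varrho_Q(z^{p^2})\leq p^2\varrho_Q(z)$. Hence $p^N(Q^{-1}+\varrho_Q(\theta_{2N})^{1/2})\leq\ff$. Let $\vartheta$ attain $\varrho_Q(\theta_{2N})$, and choose $\eta\in\sol$ with $\eta_{2N}=\vartheta$. By Theorem (\ref{main-thm}), $\dpr(\ncs{\theta}{m},\ncs{\eta}{N})\leq C\ff$. It remains to approximate $\A=\ncs{\eta}{N}$.

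Let $k\in(Q/2,Q]$ be a multiple of the order of $\vartheta$, and let $s=p^N/k$, so that $s\leq2\ff<2r_{N-1}$. The multiplier of $\A$ descends to $\Gamma_N/k\Gamma_N$. Let $\F$ be the resulting fuzzy torus and $\pi:\A\to\F$ the quotient map. For $g\in s\Z^2$, the automorphism $\alpha^g$ descends to $\F$, and this gives the dual action on $\F$.

Sending $a$ to the function $t\mapsto\pi(\alpha^t(a))$ identifies $\A$ with:
\begin{equation*}
\{f\in C(\R^2,\F):f(t+g)=\alpha^g(f(t))\text{ for all }t\in\R^2,\ g\in s\Z^2\}.
\end{equation*}
Indeed, this map is injective because $\tau(a)$ is the mean value of the canonical trace of $\pi(\alpha^t(a))$. It is onto because any such $f$ is $p^N\Z^2$-periodic, and its Fourier coefficient at $x\in\Gamma_N$ lies in the spectral subspace $\C\pi(W_x)$. In this picture, $\pi$ is the evaluation at $0$ and $\alpha^t$ is the translation by $t$.

Let $\Lip_\F$ be the quotient seminorm of $\Lip$. It vanishes only on scalars, since $\|\alpha^g(b)-b\|\leq|g|\Lip_\F(b)$ for $g\in s\Z^2$. As $\F$ is finite dimensional, only the Leibniz inequality needs a proof. Let $b\in\sa{\F}$. Interpolating $g\mapsto\alpha^g(b)$ bilinearly on each square of the grid $s\Z^2$ gives a lift $f$ of $b$, whose partial derivatives satisfy:
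\begin{equation}\label{interp-eq}
\|\partial_jf\|\leq\|\alpha^{se_j}(b)-b\|/s\qquad(j=1,2).
\end{equation}
Since $\|f\|\leq\|b\|$, Proposition (\ref{lip-prop}) gives $\Lip_\F(b)\leq C\|b\|/s$. Now take a self-adjoint lift $a$ of $b$ with $\Lip(a)\leq2\Lip_\F(b)$. Its norm is attained on $[0,s]^2$, so $\|a\|\leq\|b\|+Cs\Lip(a)\leq C\|b\|$. Applying the Leibniz inequality to two such lifts shows that $\Lip_\F$ is $\Omega_0$-Leibniz for a constant $\Omega_0$.

Thus $(\A,\Lip)$, with the maps $\mathrm{id}$ and $\pi$, is a tunnel from $\A$ to $\F$. Any $\psi\in\St(\A)$ extends to a state of $C([0,s]^2,\F)$. Let $\chi\in\St(\F)$ be the restriction of this extension to the constant functions. Then $|\psi(a)-\chi(\pi(a))|\leq Cs\Lip(a)$ for all $a\in\sa{\A}$. So the extent is at most $Cs\leq C\ff$, and the triangle inequality completes the proof.
\end{proof}

\begin{remark}
In Case (A) with $m=0$ and $|t|=|t_1|+|t_2|$, we may take $\Omega_0=1$. Indeed, $\Lip=\Leaf$ in this case, and (\ref{interp-eq}) shows that $\Lip_\F$ is the usual Lip-norm of the fuzzy torus, given by its dual action and the restriction of $\ell$.
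\end{remark}

For the metrics of \cite{LP} on noncommutative solenoids, the optimal rate does not depend on the multiplier. For quantum tori, it detects the arithmetic of the angle.

\begin{corollary}
Let $\Omega\geq\Omega_0$, and let $\Delta_Q(\A)$ be the distance, for $\dpr_\Omega$, from $\A$ to the class of $\Omega$-Leibniz quantum compact metric spaces of dimension at most $Q^2$.
\begin{enumerate}
\item In Case (A) with $r_n=M/(n+1)$, we have $\Delta_Q(\ncs{\theta}{\infty})\asymp1/\log Q$ for all $\theta\in\sol$ and $Q\geq2$.
\item If $\theta_0=e(s)$, then $\Delta_Q(\ncs{\theta}{0})\asymp Q^{-1}+\varrho_Q(\theta_0)^{1/2}$. This is $O(1/Q)$ if and only if $s$ is rational or has bounded partial quotients.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem (\ref{finite-thm}), we only have to estimate $\ff_Q$.

(1) Since $\varrho_Q\leq1/Q$, the choice $N=\lfloor\frac14\log_pQ\rfloor$ gives the upper bound. For any $N$, either $p^N/Q\geq1$ or $r_N\geq M/(1+\log_pQ)$, which gives the lower bound.

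(2) The formula is the definition of $\ff_Q(\theta,0)$, and the rational case is clear. If $s$ is irrational, with convergents $a_j/q_j$, then:
\begin{equation*}
\frac{1}{2q_jq_{j+1}}\leq\left|s-\frac{a_j}{q_j}\right|\leq\frac{1}{q_jq_{j+1}}.
\end{equation*}
For $q_j\leq Q<q_{j+1}$, we get $Q^2\varrho_Q(\theta_0)\leq q_{j+1}/q_j$. For $Q=\lfloor q_{j+1}/2\rfloor$, every other fraction with denominator at most $Q$ is at distance at least $2/(q_jq_{j+1})$ from $a_j/q_j$, so $\varrho_Q(\theta_0)\geq1/(2q_jq_{j+1})$. Hence $Q^2\varrho_Q(\theta_0)$ is bounded exactly when $q_{j+1}/q_j$ is.
\end{proof}

\end{document}
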